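\documentclass[reprint,amsmath,amssymb,aps,pre,eqsecnum]{revtex4-1}

\newcommand{\dd}{\text{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ex}{\text{ex}}
\newcommand{\ord}{\text{ord}}
\newcommand{\SPT}{\text{SPT}}

\begin{document}

\title{Consistency of the chemical-potential route for multicomponent fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Necessary and sufficient conditions for thermodynamic consistency are derived for all approximations that assign constant weights to the Mayer graphs of the pair correlation function. For mixtures in any dimensionality, the chemical-potential route is independent of the charging protocol if and only if the weights do not depend on the root bond. The same condition is equivalent to the Maxwell relations and to agreement with the virial or energy routes. The compressibility route agrees with another route for all potentials only if the approximation is exact, order by order in density. For the virial and compressibility routes, agreement in one-component fluids already forces exactness. As an application, the Percus--Yevick free energy of additive hard-sphere mixtures is found for every additive growth protocol. Insertion in order of decreasing size is extremal. It gives closed-form chemical potentials that obey the Maxwell relations and the exact large-solute condition, and it reproduces the virial coefficient $B_{1112}$ through third order in the size ratio.
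\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The pair correlation functions of a fluid determine its thermodynamics in several ways, which generally disagree once those functions are approximated \cite{HM}. Consider a $d$-dimensional mixture with partial densities $\rho_\alpha$, total density $\rho$, inverse temperature $\beta$, and isotropic pair potentials $\phi_{\alpha\gamma}(r)$. Let $f=e^{-\beta\phi}-1$ be the Mayer function, $y=ge^{\beta\phi}$ the cavity function, $h=g-1$, and $c$ the direct correlation function. We write $\Phi$ for $\beta$ times the excess free energy per unit volume. The virial ($v$), energy ($u$), and compressibility ($c$) routes are
\begin{align}
\beta p^\ex&=\frac{1}{2d}\sum_{\alpha,\gamma}\rho_\alpha\rho_\gamma\int\dd\rr\,y_{\alpha\gamma}\,r\partial_rf_{\alpha\gamma},\label{vir}\\
\partial_\beta\Phi&=-\frac12\sum_{\alpha,\gamma}\rho_\alpha\rho_\gamma\int\dd\rr\,y_{\alpha\gamma}\,\partial_\beta f_{\alpha\gamma},\label{ene}\\
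\rho\,\partial_\rho\beta p^\ex&=-\sum_{\alpha,\gamma}\rho_\alpha\rho_\gamma\int\dd\rr\,c_{\alpha\gamma},\label{com}
\end{align}
where $\partial_\rho$ is taken at fixed composition and $\beta p^\ex=\rho\partial_\rho\Phi-\Phi$.

The chemical-potential ($\mu$) route goes back to Kirkwood \cite{K35}. Santos and Rohrmann \cite{SR} gave its general form,
\begin{equation}
\beta\mu_\nu^\ex=-\sum_\alpha\rho_\alpha\int_0^1\dd\xi\int\dd\rr\,y^{(\xi)}_{\nu\alpha}\,\partial_\xi f^{(\xi)}_{\nu\alpha}.
\label{mu}
\end{equation}
Here a solute is coupled to the fluid through a protocol $\phi^{(\xi)}_{\nu\alpha}$ that runs from $0$ to $\phi_{\nu\alpha}$. A free energy then follows from $\rho\partial_\rho\Phi=\sum_\nu\rho_\nu\beta\mu_\nu^\ex$. These authors pointed out two difficulties. The result may depend on the protocol, and it may violate the Maxwell relations
\begin{equation}
\partial\mu_\nu/\partial\rho_\alpha=\partial\mu_\alpha/\partial\rho_\nu .
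\label{max}
\end{equation}
In the Percus--Yevick (PY) theory, the first occurs for sticky spheres \cite{RS14} and the second for hard-sphere (HS) mixtures \cite{SR}.

Sufficient conditions for partial consistency are known. The hypernetted-chain (HNC) theory derives from a free-energy functional \cite{M60}. Other closures have been designed to do so \cite{FP}, and Kast used a variational condition to enforce protocol independence \cite{Kast,TL}. Inconsistencies have been measured for particular closures through their virial coefficients \cite{SM,BS,Gauss}. Agreement of the virial and compressibility routes is usually imposed by tuning a parameter to each potential \cite{RY}. To our knowledge, it has not been determined whether an approximation can have that property for all potentials without tuning.

The closest result of this kind belongs to quantum many-body theory, where only the exact solution is both conserving and crossing symmetric \cite{Smith,KvD}. We borrow from Ref.\ \cite{KvD} the plan of examining the lowest order at which an approximation is wrong. The hypotheses there are identities between vertex functions, whereas here only thermodynamic quantities are assumed to agree.

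Our first goal is to settle these consistency questions for a broad class of approximations (Results 1--3 below). The second is to remove the Maxwell defect from the PY chemical potentials of Ref.\ \cite{SR} by a suitable choice of protocol [see Eqs.\ \eqref{Zord} and \eqref{muord}].

Section \ref{sec2} defines the class and writes the four routes graph by graph. The $\mu$ route is analyzed in Sec.\ \ref{sec3} and the compressibility route in Sec.\ \ref{sec4}. Hard spheres are treated in Sec.\ \ref{sec5}, and Sec.\ \ref{sec6} discusses the scope of the results.

\section{Diagrammatic approximations}
\label{sec2}

All graphs have labeled vertices and at most one bond per pair. A connected graph is \emph{biconnected} if it stays connected when any vertex is removed. Let $\mathcal B_n$ be the set of such graphs on the vertices $1,\ldots,n$. We call an approximation \emph{diagrammatic} if
\begin{equation}
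y(1,2)=\sum_{n\geq2}\sum_{\substack{G\in\mathcal B_n\\ 12\in G}}\frac{w(G,12)}{(n-2)!}\int\dd3\cdots\dd n\prod_{\substack{e\in G\\ e\neq12}}f_e ,
\label{y}
\end{equation}
where $\int\dd i=\sum_{\alpha_i}\rho_{\alpha_i}\int\dd\rr_i$. The weight $w(G,e)$ of the graph $G$ with root bond $e$ is any real number that is invariant under relabeling and independent of the potentials, species, and state. We take $w=1$ for $n=2$. In the exact theory all weights equal $1$ \cite{HM}. The solute in Eq.\ \eqref{mu} is treated as one more species, at zero density.

The class contains PY, HNC, and their extensions by any set of bridge graphs. It also contains every closure
\begin{equation}
y=Y(\Gamma)=\sum_{k\geq0}\frac{b_k}{k!}\Gamma^k,\quad \Gamma=h-c,\quad b_0=b_1=1,
\label{clo}
\end{equation}
such as those of Verlet and of Martynov and Sarkisov \cite{VMS}. Indeed, iterating Eq.\ \eqref{clo} with the Ornstein--Zernike relation only joins graphs in series or in parallel. No bond is doubled, because the graphs of $\Gamma$ have no bond between their roots.

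Density series are compared term by term, so convergence is not needed. ``To order $n$'' means through $\rho^n$ in $\Phi$, or $\rho^{n-2}$ in $y$. ``For all mixtures'' means for any number of components and all potentials for which the integrals exist. When a definite protocol is required we use Kirkwood's, $\phi^{(\xi)}=\xi\phi$. The energy route is applied to bounded potentials, with $\Phi=0$ at $\beta=0$.

For a connected graph, let $I_G=\int\dd\rr_2\cdots\dd\rr_n\prod_{e\in G}f_e$. Let $(O)_eI_G$ be the same integral with the operator $O$ applied to $f_e$ alone. After symmetrizing over the labels, each route gives
\begin{equation}
\Phi=-\sum_{n\geq2}\frac1{n!}\sum_{\alpha_1,\ldots,\alpha_n}\rho_{\alpha_1}\cdots\rho_{\alpha_n}\sum_GJ_G .
\label{Phi}
\end{equation}
Equations \eqref{vir}, \eqref{ene}, and \eqref{mu} involve only $G\in\mathcal B_n$, with
\begin{align}
J_G^v&=\frac{1}{d(n-1)}\sum_{e\in G}w(G,e)\,(-r\partial_r)_eI_G,\label{Jv}\\
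J_G^u&=\int_0^\beta\dd\beta'\sum_{e\in G}w(G,e)\,(\partial_{\beta'})_eI_G,\label{Ju}\\
J_G^\mu&=\frac1n\sum_{i=1}^nJ_G^{(i)},\\
J_G^{(i)}&=\int_0^1\dd\xi\sum_{e\ni i}w(G,e)\,(\partial_\xi)_eI_G .\label{Ji}
\end{align}
In Eq.\ \eqref{Ji} only the bonds at vertex $i$ are charged. The individual chemical potentials are
\begin{equation}
\beta\mu^\ex_{\alpha_1}=-\sum_{n\geq2}\sum_{\alpha_2,\ldots,\alpha_n}\frac{\rho_{\alpha_2}\cdots\rho_{\alpha_n}}{(n-1)!}\sum_GJ_G^{(1)} .
\label{mug}
\end{equation}
Finally, $c$ is an alternating sum of convolutions of $h$, and hence a combination of connected graphs with constant coefficients. Equation \eqref{com} therefore gives
\begin{equation}
J_G^c=w_c(G)\,I_G ,
\label{Jc}
\end{equation}
where $w_c(G)$ is the coefficient of $G$ in $c$, normalized as in Eq.\ \eqref{y} and averaged over the $n(n-1)/2$ pairs of roots.

Two elementary facts will be used repeatedly.

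(i) \emph{An identity between routes that holds for all mixtures holds graph by graph.} Take $n$ species and extract the coefficient of $\rho_1\cdots\rho_n$, so that each pair of vertices has its own potential. Every $J_G$ involves only the potentials on the bonds of $G$, and it vanishes if one of them is zero. Setting to zero the potentials outside a given graph, the claim follows by induction on the number of bonds. The same argument applies to Eq.\ \eqref{mug}.

(ii) \emph{If numbers $\theta_e$ on the bonds of a biconnected graph have the same sum over every spanning tree, they are all equal.} Let $e$ and $e'$ meet at vertex $i$, and let $T_0$ be a spanning tree of $G-i$. Both $T_0+e$ and $T_0+e'$ are spanning trees of $G$, so $\theta_e=\theta_{e'}$. Connectedness does the rest.

\section{The chemical-potential route}
\label{sec3}

Suppose first that the weights are \emph{root independent}, $w(G,e)=w(G)$. The integrands in Eqs.\ \eqref{Ju} and \eqref{Ji} are then total derivatives, and dimensional analysis gives $\sum_e(-r\partial_r)_eI_G=d(n-1)I_G$. Hence, for every protocol,
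\begin{equation}
J_G^v=J_G^u=J_G^{(i)}=w(G)I_G .
\label{suff}
\end{equation}
In particular, Eq.\ \eqref{mug} is the gradient of Eq.\ \eqref{Phi}, so the Maxwell relations hold.

To prove the converse, fix $G\in\mathcal B_n$ with $n\geq3$ and use penetrable spheres: $\phi_e=\epsilon_e>0$ for $r<\sigma_e$, and $\phi_e=0$ otherwise. Then $I_G$ equals its nonzero HS value times $\prod_e(1-e^{-\beta\epsilon_e})$. Consider the ratios $R=J_G/I_G$. Neither $R^v$ nor $R^c$ depends on the heights $\epsilon_e$. With
\begin{equation}
\tau_e(\xi)=\frac{1-e^{-\xi\beta\epsilon_e}}{1-e^{-\beta\epsilon_e}},
\end{equation}
Eq.\ \eqref{Ji} becomes
\begin{equation}
R^{(i)}=\sum_{e\ni i}w(G,e)\int_0^1\dd\xi\,\frac{\dd\tau_e}{\dd\xi}\prod_{\substack{e'\ni i\\ e'\neq e}}\tau_{e'}(\xi).
\label{Ri}
\end{equation}
The same expression with all the bonds of $G$ gives $R^u$.

The integral in Eq.\ \eqref{Ri} is the probability that $\xi_e$ is the largest of a set of independent variables with distribution functions $\tau_{e'}$. Number the bonds in any order and give the $k$th bond the height $\beta\epsilon=L^k$. As $L\to\infty$, $L^k\xi_k$ tends to a unit exponential variable, so the lowest-numbered bond wins with probability tending to one. Thus $R^{(i)}$ tends to the weight of the first bond at $i$, and $R^u$ to the weight of the first bond of $G$.

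Now take two adjacent bonds $e=ij$ and $e'=ik$, and put $\delta=w(G,e)-w(G,e')$. Compare the numberings $(e,e',\ldots)$ and $(e',e,\ldots)$, which agree on the remaining bonds. Among the limits of $R^{(1)},\ldots,R^{(n)}$, only that of $R^{(i)}$ changes. The changes in the four routes are therefore
\begin{equation}
\begin{array}{cccc}
R^u&R^\mu&R^v&R^c\\ \hline
\delta&\delta/n&0&0
\end{array}
\label{swap}
\end{equation}
By fact (i), agreement of any two routes other than the pair $(v,c)$ forces $\delta=0$.

The Maxwell relation for species $j$ and $k$ requires $R^{(j)}=R^{(k)}$, by Eq.\ \eqref{mug}. These ratios tend to $w(G,e)$ and $w(G,e')$, so again $\delta=0$.

Lastly, charge all the other bonds at $i$ first and then $e$ alone. Only the second stage contributes to Eq.\ \eqref{Ji}, and it gives $R^{(i)}=w(G,e)$. Leaving $e'$ until the end gives $w(G,e')$ instead. Protocol independence thus forces $\delta=0$ as well. Since $G$ is connected, the vanishing of $\delta$ for all adjacent bonds is root independence. We have proved the following.

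\textbf{Result 1.} \emph{For a diagrammatic approximation, to any given order, the following are equivalent:}

(a) \emph{the chemical potentials are protocol independent for all mixtures;}

(b) \emph{the chemical potentials from Kirkwood's protocol obey Eq.\ \eqref{max} for all mixtures;}

(c) \emph{some two of the $\mu$, virial, and energy routes agree for all mixtures;}

(d) \emph{the weights are root independent.}

\emph{When they hold, the three routes agree for every protocol.}

As an example, consider the closures \eqref{clo} and the graph made of $k\geq2$ triangles sharing the bond $12$. Rooted at $12$, it comes from $\Gamma^k$ and has weight $b_k$. Rooted at $13$, it is a chain in $\Gamma$ whose only node is vertex $2$. The links of this chain are the bond $23$ and a graph of $k-1$ triangles, which enters $c$ through $fY$ with weight $b_{k-1}$. Condition (d) therefore demands $b_k=b_{k-1}$, that is, $Y=e^\Gamma$. Conversely, HNC satisfies (c) \cite{M60}. Hence HNC is the only closure \eqref{clo} with properties (a)--(d) to all orders. The PY, Verlet, and Martynov--Sarkisov closures all have $b_2=0$ and fail at the fourth virial coefficient.

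\section{The compressibility route}
\label{sec4}

\subsection{Mixtures}

We first treat the pair $(v,c)$ left out above. Given a spanning tree $T$ of $G\in\mathcal B_n$, choose ranges $\sigma_e=1$ on $T$ and $\sigma_e=n$ on the other bonds. Whenever the tree bonds are nonzero, all distances are below $n-1$. Hence $I_G\propto\prod_{e\in T}\sigma_e^d$ in a neighborhood of these ranges. Since $(-r\partial_r)_e$ acts as $\sigma_e\partial/\partial\sigma_e$,
\begin{equation}
R^v=\frac1{n-1}\sum_{e\in T}w(G,e).
\end{equation}
On the other hand, $R^c=w_c(G)$ does not depend on $T$. By fact (ii), $R^v=R^c$ implies root independence.

Suppose now that the compressibility route agrees with one of the other three to a given order. The weights are then root independent. By Eqs.\ \eqref{Jc} and \eqref{suff}, $w_c(G)=w(G)$ for every connected $G$, with $w(G)=0$ if $G$ is not biconnected.

Assume that $n\geq3$ is the smallest number of vertices for which some weight differs from $1$, and let $M=n(n-1)/2$. Put $\Delta(G)=w(G)-1$ on $\mathcal B_n$, and $\Delta(G)=0$ on the other connected graphs. All lower orders are exact, so the error of $c$ at this order equals that of $h$, which is $1+f$ times the error of $y$. Rooted at a pair $e$, a connected graph $G$ appears in this error with coefficient $\Delta(G)$ if $e\in G$, and $\Delta(G+e)$ if $e\notin G$. The average over the $M$ pairs must equal $\Delta(G)$. If $G$ has $|G|$ bonds, this says that
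\begin{equation}
(M-|G|)\,\Delta(G)=\sum_{e\notin G}\Delta(G+e).
\label{mean}
\end{equation}
Thus $\Delta(G)$ is the mean of $\Delta$ over the graphs obtained by adding one bond. Descending from the complete graph, we find that $\Delta$ is constant on all connected graphs. It vanishes on trees, so it vanishes identically, contrary to our assumption. The exact theory is consistent, and we conclude:

\textbf{Result 2.} \emph{The compressibility route of a diagrammatic approximation agrees to order $n$ with the $\mu$, virial, or energy route for all mixtures if and only if $w=1$ for all graphs with at most $n$ vertices.}

\subsection{One-component fluids}

In a one-component fluid fact (i) is unavailable, since different graphs can have the same integral for every potential. We use instead the smooth repulsive potentials given by
\begin{equation}
f(r)=-\sum_jt_je^{-\pi a_jr^2},\quad a_j,t_j>0,\quad\sum_jt_j<1,
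\label{gau}
\end{equation}
with finitely many terms. They generalize the Gaussian model \cite{UF}. Suppose that the virial and compressibility values of $B_2,\ldots,B_n$ agree for all of them. By induction on $n$, we may assume that $y$ is exact below order $\rho^{n-2}$. Let $\Delta y(r)$ be the error in the coefficient of $\rho^{n-2}$, and define
\begin{equation}
\omega[f;\psi]=\int\dd\rr\,\Delta y(r)\psi(r).
\end{equation}
By Eqs.\ \eqref{vir} and \eqref{com}, the two errors in $B_n$ are $-\omega[f;-rf']/2d$ and $-\omega[f;1+f]/n$. Let $\omega_m$ collect the graphs with $m$ bonds, root included. Equating the errors and separating the powers of $f$ gives
\begin{equation}
\frac{n}{2d}\,\omega_m[f;-rf']-\omega_m[f;f]=\omega_{m+1}[f;1].
\label{om}
\end{equation}

We first show that $\omega_m$ is the variation of a functional. Insert Eq.\ \eqref{gau} with $m$ terms and take the coefficient of $t_1\cdots t_m$. Each Gaussian then occupies exactly one bond. By the matrix-tree theorem, a connected graph labeled in this way has the value $(-1)^mP^{-d/2}$, where
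\begin{equation}
P(a)=\sum_T\prod_{j\in T}a_j
\end{equation}
is a sum over its spanning trees. The multilinear form associated with $\omega_m$, evaluated with the $j$th Gaussian on the root and the others on the remaining bonds, can be written as
\begin{equation}
\Omega_j=\sum_P\theta_{P,j}P^{-d/2}.
\end{equation}
The sum runs over distinct polynomials, and the constants $\theta_{P,j}$ vanish unless $P$ comes from a biconnected graph. On the $j$th Gaussian, $-r\partial_r$ acts as $-2a_j\partial/\partial a_j$. Equation \eqref{om} thus takes the form
\begin{equation}
\sum_PP^{-d/2-1}\left(L_P-\ell_PP\right)=0,
\label{sing}
\end{equation}
where the $\ell_P$ are constants and
\begin{equation}
L_P=\sum_j\theta_{P,j}a_j\frac{\partial P}{\partial a_j}=\sum_T\Big(\sum_{j\in T}\theta_{P,j}\Big)\prod_{j\in T}a_j .
\end{equation}

The polynomial of a biconnected graph is irreducible. To recall why, suppose that $P=P_1P_2$. The factors are homogeneous and share no variable, because $P$ has degree one in each variable. Every spanning tree then contains $\deg P_1$ variables of $P_1$. Fact (ii), applied to the indicator of those variables, shows that one factor is constant. Moreover, such a $P$ divides no other polynomial in Eq.\ \eqref{sing}, since all have degree $n-1$ and coefficients $0$ or $1$.

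Continue Eq.\ \eqref{sing} analytically to complex $a$, and approach a point at which this $P$ vanishes and the other polynomials do not. Such points are dense in the hypersurface $P=0$. The other terms stay bounded, so $L_P$ must vanish there. Hence $P$ divides $L_P$, and the quotient is a constant. By fact (ii), $\theta_{P,j}$ does not depend on $j$, and then neither does $\Omega_j$. The multilinear form is therefore fully symmetric. This means that, on linear combinations of Gaussians, $\omega_m[f;\psi]$ is the variation along $\psi$ of
\begin{equation}
W_m[f]=\omega_m[f;f]/m ,
\end{equation}
which is a combination of biconnected cluster integrals.

Scaling now gives $\omega_m[f;-rf']=d(n-1)W_m$. Letting $\psi=e^{-\pi ar^2}$ with $a\to0$ gives $\omega_{m+1}[f;1]=\mathcal DW_{m+1}$, where $\mathcal D$ sums over the deletions of one bond. Equation \eqref{om} reduces to
\begin{equation}
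(M-m)\,W_m=\mathcal DW_{m+1}.
\label{rec}
\end{equation}

Let $S_m$ be the sum of $I_G$ over all graphs with $n$ vertices and $m$ bonds, and put $m_0=M-n+2$. Graphs with more than $m_0$ bonds are biconnected, and counting gives $\mathcal DS_{m+1}=(M-m)S_m$ for $m\geq m_0$. Only the complete graph has $M$ bonds, so $W_M=AS_M$ for some constant $A$. Equation \eqref{rec} then yields $W_{m_0}=AS_{m_0}$.

The sum $S_{m_0}$ contains the complete graph on $n-1$ vertices with one dangling bond. Take again the coefficient of $t_1\cdots t_{m_0}$, and let $a_1\to0$. A polynomial $P$ tends to zero exactly when removing bond $1$ disconnects its graph. Thus $W_{m_0}$ stays bounded, while $S_{m_0}$, whose terms all have the same sign, diverges. It follows that $A=0$, and Eq.\ \eqref{rec} makes every $W_m$ vanish. So $\omega=0$ on linear combinations of Gaussians.

To extend this to other potentials, note that for any spanning tree
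\begin{equation}
|I_G|\leq\prod_{e\in T}\|f_e\|_1\prod_{e\in G\setminus T}\|f_e\|_\infty .
\end{equation}
Every bond lies in some spanning tree, so $\omega$ is continuous under uniformly bounded $L^1$ convergence. Every bounded integrable isotropic function is such a limit of continuous functions of compact support. These are in turn limits of combinations of Gaussians, by the Weierstrass theorem in the variable $e^{-\pi r^2}$. Hence $\Delta y=0$, which completes the induction.

\textbf{Result 3.} \emph{In any dimensionality, suppose that a diagrammatic approximation gives the same $B_2,\ldots,B_n$ by the virial and compressibility routes for all one-component fluids of the form \eqref{gau}. Then its one-component cavity function is exact through order $\rho^{n-2}$ for every bounded integrable isotropic $f$.}

In particular, no closure \eqref{clo} has a consistent $B_4$ for all potentials. Each of them omits the four-point bridge graph, the only term of $y$ at order $\rho^2$ with five bonds.

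\section{Application to hard-sphere mixtures in the PY approximation}
\label{sec5}

\subsection{Arbitrary growth protocols}

Since the PY theory fails condition (d), the choice of protocol matters. We now compare protocols for three-dimensional additive HS mixtures with diameters $\sigma_\alpha$. Define
\begin{equation}
\zeta_m=\frac\pi6\sum_\alpha\rho_\alpha\sigma_\alpha^m,\quad\eta=\zeta_3,\quad z=\frac{\zeta_2}{1-\eta},
\end{equation}
and $\Psi=\pi\Phi/6$. With $\sigma_{\alpha\gamma}=(\sigma_\alpha+\sigma_\gamma)/2$, the contact values considered in Ref.\ \cite{SR} are
\begin{equation}
y_{\alpha\gamma}=\frac1{1-\eta}\left[1+\frac{3z}2\frac{\sigma_\alpha\sigma_\gamma}{\sigma_{\alpha\gamma}}+qz^2\left(\frac{\sigma_\alpha\sigma_\gamma}{\sigma_{\alpha\gamma}}\right)^2\right].
\label{cv}
\end{equation}
The PY theory \cite{L64} has $q=0$, and scaled-particle theory (SPT) \cite{RFL} has $q=3/4$. We write $\lambda=1-4q/3$, so that PY corresponds to $\lambda=1$.

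Split the species into any number of batches $k$, and let each batch grow from zero diameter on its own schedule. The exact change of free energy is
\begin{equation}
\dd\Phi=2\pi\sum_{k,l}\rho_k\rho_l\sigma_{kl}^2\,y_{kl}(\sigma_{kl})\,\dd\sigma_k .
\end{equation}
This identity has been used before to test contact values \cite{Hamad}. Inserting Eq.\ \eqref{cv} and summing gives
\begin{align}
\dd\Psi={}&3z\,\dd\zeta_1+\left(\frac{3\zeta_1}{1-\eta}+\frac92z^2\right)\dd\zeta_2\nonumber\\
&+\left(\frac{\zeta_0+3\zeta_1z}{1-\eta}+4qz^3\right)\dd\eta .
\end{align}
The right-hand side equals $\dd\Psi_\SPT-3\lambda z^3\dd\eta$, where
\begin{equation}
\Psi_\SPT=-\zeta_0\ln(1-\eta)+3\zeta_1z+\tfrac32\zeta_2z^2 .
\end{equation}
Denoting intermediate values by primes, every protocol therefore gives
\begin{equation}
\Psi=\Psi_\SPT-3\lambda C,\quad C=\int z'^3\,\dd\eta' .
\label{all}
\end{equation}

The same formula covers the insertion of spheres one at a time, in any order. In our notation, the chemical potentials of Ref.\ \cite{SR} are
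\begin{equation}
\beta\mu_\nu^{\text{SR}}=\frac{\partial\Phi_\SPT}{\partial\rho_\nu}-3\lambda\sigma_\nu^3z^3 ,
\label{muSR}
\end{equation}
and integrating $\sum_\nu\beta\mu_\nu^{\text{SR}}\dd\rho_\nu$ along any path leads to Eq.\ \eqref{all}.

If the protocol does not depend on the total density, both $\zeta_2'$ and $\eta'$ scale with $\rho$. The compressibility factor $Z=\beta p/\rho$ is then
\begin{equation}
Z=Z_c-\frac{9\lambda}{\zeta_0}\int\frac{z'^3\,\dd\eta'}{1-\eta'},
\label{Z}
\end{equation}
where $Z_c=(1+3\zeta_1z/\zeta_0)/(1-\eta)+3z^3/\zeta_0$ is the SPT, or PY compressibility, expression. Uniform dilation, $\zeta_2'\propto\eta'^{2/3}$, gives the virial result $Z_v$. Insertion at constant composition, $\zeta_2'\propto\eta'$, gives the result $Z_\mu$ of Refs.\ \cite{S12,SR}. Even $Z_c$ is a limiting case. One first inflates a small batch to a huge diameter, which makes $C$ arbitrarily small, and then moves to the final diameters at constant $\eta$.

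\subsection{Ordered insertion}

Consider now the protocols in which no sphere ever shrinks. Label the $s$ species so that $\sigma_1>\cdots>\sigma_s$, and let $\eta_\alpha$ be their final packing fractions. At any stage, $\eta_\alpha'\leq\eta_\alpha$. A sphere of species $\alpha$ with current diameter $\sigma'$ obeys $\sigma'^2\geq\sigma'^3/\sigma_\alpha$, and so
\begin{equation}
\zeta_2'\geq\sum_\alpha\eta_\alpha'/\sigma_\alpha .
\end{equation}
At fixed $\eta'$, the right-hand side is smallest when the larger species are completed first. Inserting the spheres one by one in order of decreasing size attains this bound at every $\eta'$. For $\lambda>0$, this \emph{ordered} protocol therefore maximizes both $\Psi$ and $Z$. Comparison of the paths gives
\begin{equation}
Z_v<Z_\mu\leq Z_\ord<Z_c ,
\label{ineq}
\end{equation}
with equality only for a one-component fluid.

While species $k$ is being inserted,
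\begin{equation}
\dd z'=\left(\frac1{\sigma_k}+z'\right)\frac{\dd\eta'}{1-\eta'},
\label{dz}
\end{equation}
and $z'$ runs from $z_{k-1}$ to
\begin{equation}
z_k=\frac{\sum_{\alpha\leq k}\eta_\alpha/\sigma_\alpha}{1-\sum_{\alpha\leq k}\eta_\alpha},\quad z_0=0 .
\end{equation}
The integral of $z'^m\dd\eta'/(1-\eta')$ over this stage is
\begin{equation}
D_{m,k}=\sigma_k^{-m}\left[E_m(\sigma_kz_k)-E_m(\sigma_kz_{k-1})\right],
\end{equation}
where $E_2(x)=x^2/2-x+\ln(1+x)$ and $E_3(x)=x^3/3-E_2(x)$. Equation \eqref{Z} becomes
\begin{equation}
Z_\ord=Z_c-\frac{9\lambda}{\zeta_0}\sum_{k=1}^sD_{3,k}.
\label{Zord}
\end{equation}

To obtain the chemical potentials, increase $\eta_\nu$ by $\delta\eta$. This lengthens stage $\nu$ and shifts $z'$ in the later stages by $(\sigma_\nu^{-1}+z')\delta\eta/(1-\eta')$. Hence
\begin{equation}
\frac{\partial C}{\partial\eta_\nu}=z_\nu^3+3\sum_{k>\nu}\left(\frac{D_{2,k}}{\sigma_\nu}+D_{3,k}\right).
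\label{dC}
\end{equation}
By Eq.\ \eqref{dz}, $z_k^3-z_{k-1}^3=3(D_{2,k}/\sigma_k+D_{3,k})$. Using $\beta\mu^\ex_\nu=\sigma_\nu^3\partial\Psi/\partial\eta_\nu$, we arrive at the excess chemical potentials
\begin{equation}
\beta\mu_\nu^\ord=\beta\mu_\nu^{\text{SR}}+9\lambda\sigma_\nu^3\sum_{k>\nu}\left(\frac1{\sigma_k}-\frac1{\sigma_\nu}\right)D_{2,k}.
\label{muord}
\end{equation}
They derive from a free energy, so they satisfy Eq.\ \eqref{max}. The smallest species keeps the value \eqref{muSR}.

\subsection{Comparison with exact results}

A very large solute must obey $\beta\mu^\ex/\sigma^3\to\pi\beta p/6=\zeta_0Z$. The PY virial and $\mu$ equations of state violate this condition, and so does the Boubl\'ik--Mansoori--Carnahan--Starling--Leland (BMCSL) equation \cite{BMCSL,HS18}. Set $\nu=1$ and $\eta_1=0$ in Eq.\ \eqref{dC}, and let $\sigma_1\to\infty$. Since $\partial\Psi_\SPT/\partial\eta=\zeta_0Z_c$, we obtain $\beta\mu_1^\ord/\sigma_1^3\to\zeta_0Z_\ord$. The condition thus holds at every density and for every $\lambda$.

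Consider next a small solute of diameter $\kappa$ in a fluid of unit spheres. For $\kappa<2/\sqrt3-1$, no three exclusion spheres overlap, and the exact insertion probability is \cite{RFL}
\begin{align}
e^{-\beta\mu^\ex}={}&1-\eta(1+\kappa)^3+\frac{\pi^2\rho^2}{6}\int_1^{1+\kappa}\dd r\,r^2g(r)\nonumber\\
&\times(2+2\kappa+r)(1+\kappa-r)^2 .
\end{align}
The last term is $6\eta^2g(1)\kappa^3+\mathcal O(\kappa^4)$. With $z=\eta/(1-\eta)$, it follows that
\begin{align}
\beta\mu^\ex={}&-\ln(1-\eta)+3z\kappa+\left(3z+\tfrac92z^2\right)\kappa^2\nonumber\\
&+\left[z+9z^2+9z^3-6z\eta g(1)\right]\kappa^3+\mathcal O(\kappa^4).
\end{align}
For $\lambda=1$, Eq.\ \eqref{muord} has the same terms through $\kappa^2$, and its cubic coefficient is $z+3z^2$. Since $\eta g_{\text{PY}}(1)=z+\frac32z^2$,
\begin{equation}
\beta\mu^\ord-\beta\mu^\ex=6z\eta\left[g(1)-g_{\text{PY}}(1)\right]\kappa^3+\mathcal O(\kappa^4).
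\end{equation}
The only error through $\kappa^3$ is that of the solvent's contact value, and it starts at order $\eta^4$.

The coefficient of $\eta^3$ in $\beta\mu^\ex$ is $\frac43B^*_{1112}$, where $B^*_{1112}$ is the binary virial coefficient $B_{1112}$ in units of $(\pi/6)^3$. For $\kappa<2/\sqrt3-1$, its exact value is \cite{Blaak,BS}
\begin{align}
B^*_{1112}={}&\frac14+\frac{9\kappa}4+9\kappa^2+\frac{21\kappa^3}4+\frac{27\kappa^4}8+\frac{27\kappa^5}{40}\nonumber\\
&-\frac{27\kappa^6}5-\frac{162\kappa^7}{35}-\frac{81\kappa^8}{56}-\frac{9\kappa^9}{56},
\label{blaak}
\end{align}
whereas $B^*_{1112}/\kappa^3\to\frac{15}2$ as $\kappa\to\infty$. The approximations in Table \ref{tab} all have the form $\frac14+\frac94\kappa+A_2\kappa^2+A_3\kappa^3$. Ordered insertion reduces the error at small $\kappa$ from $\mathcal O(\kappa^2)$, as in Ref.\ \cite{SR}, to $\mathcal O(\kappa^4)$. It also has the exact leading term at large $\kappa$.

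\begin{table}
\caption{Coefficients of $B^*_{1112}$, and deviation from Eq.\ \eqref{blaak} at $\kappa=0.1$. PY-$\mu c$ is the interpolation $0.37Z_\mu+0.63Z_c$ of Ref.\ \cite{SR}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
Approximation&$A_2$&$A_3$&$10^3\times$ deviation\\ \hline
PY-$v$&$27/4$&$27/4$&$-21.3$\\
PY-$\mu$&$117/16$&$111/16$&$-15.5$\\
BMCSL&$33/4$&$29/4$&$-5.8$\\
PY-$\mu c$&$8.376$&$7.292$&$-4.5$\\
PY-$c$&$9$&$15/2$&$1.9$\\
Ordered PY, $\kappa\leq1$&$9$&$21/4$&$-0.34$\\
Ordered PY, $\kappa\geq1$&$27/4$&$15/2$&\\
\end{tabular}
\end{ruledtabular}
\end{table}

No free energy that depends on composition only through $\zeta_0,\ldots,\zeta_3$ can have both properties. It would make $B^*_{1112}$ a single cubic polynomial in $\kappa$, whose leading coefficient cannot be both $\frac{21}4$ and $\frac{15}2$. This applies in particular to the refinements of the BMCSL equation in Ref.\ \cite{HGR}.

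\section{Conclusions}
\label{sec6}

Within the class \eqref{y}, the consistency problem has a complete answer. The two difficulties of the chemical-potential route noted in Ref.\ \cite{SR} have a single cause, the dependence of the weights on the root bond. Removing that dependence also reconciles the route with the virial and energy routes. Consistency with the compressibility route for all potentials is attained only by the exact expansion.

Results 1--3 do not cover approximations whose weights depend on the potential, such as those tuned to each system \cite{RY}. Nor do they cover closures that generate multiple bonds, such as those of Ref.\ \cite{FP}. They also leave room for agreement between routes for special potentials.

For HS mixtures, the PY protocol dependence reduces to the single integral in Eq.\ \eqref{all}. The ordered protocol restores the Maxwell relations and the large-solute condition, and it is more accurate than the earlier PY routes for a small dilute solute at the level of $B_{1112}$. Its advantage concerns disparate sizes. For equal diameters it reduces to the PY $\mu$ equation of state, which is less accurate than the BMCSL one. In addition, its $B^*_{1112}$ has a kink at $\kappa=1$, where the exact coefficient is differentiable. We have not compared Eq.\ \eqref{Zord} with simulation data.

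\end{document}
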